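\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\calclayout

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator*{\osc}{osc}
\def\div{\operatorname{div}}
\def\loc{\mathrm{loc}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\F{\mathcal{F}}
\def\w{\omega}
\def\eps{\varepsilon}
\def\pom{\partial\Omega}

\begin{document}

\title[Absolute continuity and square functions: a short proof]
{Absolute continuity and square functions on 1-sided chord-arc domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

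\begin{abstract}
Let $L$ be a real divergence form elliptic operator, with bounded measurable and possibly non-symmetric coefficients, on a 1-sided chord-arc domain. Cao, Martell, and Olivo proved that surface measure is absolutely continuous with respect to the elliptic measure of $L$ exactly when the truncated conical square function of each bounded solution is finite almost everywhere. We give a short proof of their theorem, including all five of its equivalent conditions. The main step produces, for a given compact null set, explicit boundary data whose solution has infinite square function at every point of the set. The data consist of one trigonometric map, rescaled on each of a sequence of layers around the set. This replaces the good $\eps$-covers of earlier proofs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The comparison of harmonic measure with surface measure goes back to F. and M. Riesz \cite{RR}, who showed that the two have the same null sets on a rectifiable Jordan curve. In higher dimensions they are mutually absolutely continuous, in the scale-invariant $A_\infty$ sense, for Lipschitz domains \cite{D} and for chord-arc domains \cite{DJ,Se}. For an operator $L=-\div(A\nabla)$ with bounded measurable coefficients, geometry alone does not decide the matter: the elliptic measure $\w_L$ may be singular even on a smooth boundary \cite{CFK}. One therefore looks for criteria in terms of the solutions of $Lu=0$.

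On the quantitative side, Kenig, Kirchheim, Pipher, and Toro \cite{KKiPT}, building on \cite{KKoPT}, proved that Carleson measure estimates for bounded solutions imply $\w_L\in A_\infty$ on Lipschitz domains. Cavero, Hofmann, Martell, and Toro \cite{CHMT} showed that these two properties are equivalent on 1-sided chord-arc domains (1-sided CAD, cf.\ Definition~\ref{def:CAD}).

The qualitative counterpart is due to Cao, Martell, and Olivo \cite{CMO}, and the purpose of this paper is to give a simpler proof of it. To state it, write $\delta(Y)=\dist(Y,\pom)$, and for $x\in\pom$ and $\alpha,r>0$ put
\begin{gather*}
\Gamma_\alpha^r(x):=\{Y\in\Omega:\ |Y-x|<(1+\alpha)\delta(Y),\ |Y-x|<r\},\\
S_\alpha^ru(x):=\bigg(\iint_{\Gamma_\alpha^r(x)}|\nabla u(Y)|^2\,\delta(Y)^{1-n}\,dY\bigg)^{1/2}.
\end{gather*}
A \emph{bounded solution} is a function $u\in W^{1,2}_{\loc}(\Omega)\cap L^\infty(\Omega)$ with $Lu=0$ weakly in $\Omega$.

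\begin{theorem}[{\cite[Theorem 1.3]{CMO}}]\label{thm:main}
Let $\Omega\subset\R^{n+1}$, $n\ge2$, be a $1$-sided CAD with surface measure $\sigma=\mathcal H^n|_{\pom}$. There is $\alpha_0>0$, determined by the $1$-sided CAD constants alone, such that the following conditions are equivalent for every $\alpha\ge\alpha_0$ and every real, possibly non-symmetric, elliptic operator $L=-\div(A\nabla)$.
\begin{enumerate}
\item[(a)] $\sigma\ll\w_L$ on $\pom$.
\item[(b)] One can write $\pom=\bigcup_{N\ge0}F_N$ with $\sigma(F_0)=0$ so that, for each $N\ge1$ and some $C_N>1$,
\[
C_N^{-1}\sigma(F)\le\w_L(F)\le C_N\,\sigma(F),\qquad\forall\,F\subset F_N.
\]
\item[(c)] One can write $\pom=\bigcup_{N\ge0}F_N$ with $\sigma(F_0)=0$ so that, for each $N\ge1$, we have $F_N=\pom\cap\pom_N$ for a bounded $1$-sided CAD $\Omega_N\subset\Omega$, and $S_\alpha^ru\in L^2(F_N,\sigma)$ for every bounded solution $u$ and all (or some) $r>0$.
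\item[(d)] Every bounded solution $u$ satisfies $S_\alpha^ru<\infty$ $\sigma$-a.e.\ on $\pom$, for all (or some) $r>0$.
\item[(e)] Given a bounded solution $u$, for $\sigma$-a.e.\ $x\in\pom$ there is $r_x>0$ with $S_\alpha^{r_x}u(x)<\infty$.
\end{enumerate}
\end{theorem}

The difficult implication is (e) $\Rightarrow$ (a). Given a set of elliptic measure zero, one must find bounded solutions whose square function is infinite on it. In \cite{CMO} this is done with the method of \cite{KKoPT,KKiPT}. The set is enclosed in a good $\eps$-cover of infinite length, which is a nested sequence of families of dyadic cubes obtained by iterating \cite[Lemma~3.5]{CHMT}. The boundary data are built from selected subcubes, and the oscillation of the solution comes from \cite[Lemma~3.24]{CHMT}. The theorem was later extended to more general settings in \cite{CDMT,CY}, by arguments that rest on the same method.

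We use no cover. Since $\sigma$ is inner regular, it is enough to treat a compact null set $E$. We take as boundary data
\[
f(y)=\Phi(y/t_j)\qquad\text{when}\quad t_{j+1}\le\dist(y,E)<t_j,
\]
where $t_j\to0$ rapidly and $\Phi$ is a fixed periodic map into a unit sphere. Let $x\in E$. At the corkscrew point for $x$ at scale $t_j$, the solution is an average of unit vectors which are well spread out, so it falls short of the unit vector $\Phi(x/t_j)$ by a fixed amount. At scale $\eta t_j$, with $\eta$ small and fixed, the solution is close to $\Phi(x/t_j)$. Thus it oscillates by a fixed amount infinitely often. The same scales serve for all $x\in E$, and neither the Green function nor the doubling of $\w_L$ is involved.

The other implications also become shorter. For (a) $\Rightarrow$ (c), the proof in \cite{CMO} uses a stopping time argument and an integration by parts in truncated sawtooth regions. We instead estimate the square function in $L^2(\w_L)$, using the maximum principle and Fubini's theorem, and only then pass to $\sigma$.

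Several of the ideas are borrowed. The plan of forcing a fixed oscillation between two comparable scales many times, and detecting it with the square function, is that of \cite{KKoPT,KKiPT}. Placing boundary data on shrinking neighborhoods of a null set is in the spirit of the classical converses to Fatou's theorem, which go back to Lusin (see \cite{LP}). The $L^2(\w_L)$ estimate is known, see \cite{DJK} and, in the present setting, \cite{AHMT}; we include a proof along classical lines. The ingredient that we have not seen used for this problem is the rescaled sphere-valued data.

The results we quote without proof are the standard elliptic estimates of Section~\ref{sec:PDE} and the geometric fact, from \cite{HM}, that sawtooth regions are 1-sided CAD. The latter serves only to give the sets in (c) their required form.

Section~\ref{sec:pre} collects this background. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, apart from the construction described above, which is carried out in Section~\ref{sec:construction}.

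\section{Preliminaries}\label{sec:pre}

\subsection{Notation and conventions}
\begin{itemize}
\item Lower case letters $x,y,z$ usually denote points of $\pom$, and capital letters denote points of $\Omega$. Subsets of $\pom$ are assumed to be Borel.
\item $B(x,r)$ is an open Euclidean ball and $\Delta(x,r):=B(x,r)\cap\pom$. A ball $B$ has radius $r_B$ and concentric dilates $\lambda B$.
\item Unless we say otherwise, the constants $c$, $C$, and those implicit in $\lesssim$ and $\approx$, depend only on $n$, the 1-sided CAD constants, and the ellipticity of $L$. A constant is \emph{geometric} if it does not depend on $L$.
\end{itemize}

\subsection{Some definitions}

\begin{definition}[1-sided CAD]\label{def:CAD}
A domain $\Omega\subset\R^{n+1}$ is a \emph{1-sided chord-arc domain} if there are constants $c_0\in(0,1)$ and $C_0\ge1$ for which the following hold.
\begin{itemize}
\item \emph{Ahlfors-David regularity (ADR).} For $x\in\pom$ and $0<t<\diam(\pom)$, one has $C_0^{-1}t^n\le\sigma(\Delta(x,t))\le C_0t^n$.
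\item \emph{Corkscrew condition.} For the same $x$ and $t$, there is a point $X(x,t)$ with $B(X(x,t),c_0t)\subset B(x,t)\cap\Omega$. We fix one such point for each $(x,t)$.
\item \emph{Harnack chain condition.} If $X,X'\in\Omega$ and $|X-X'|<\Theta\min\{\delta(X),\delta(X')\}$, there are open balls $B_1,\dots,B_N\subset\Omega$, with $N\le C(\Theta)$, such that $X\in B_1$, $X'\in B_N$, consecutive balls meet, and
\[
C_0^{-1}\diam(B_k)\le\dist(B_k,\pom)\le C_0\diam(B_k),\qquad 1\le k\le N.
\]
\end{itemize}
\end{definition}

\begin{remark}\label{rem:chain}
Consecutive balls of a chain have comparable radii. Suppose that $\delta(X)\approx\delta(X')\approx t$ and $|X-X'|\lesssim t$. Then the chain consists of boundedly many balls, all of radius $\approx t$ and within distance $\lesssim t$ of $X$. With $\lambda:=1+C_0^{-1}$, we also have $\lambda B_k\subset\Omega$ and $\delta\approx t$ on $\lambda B_k$. The constants here depend only on the geometry and on the constants in the hypothesis.
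\end{remark}

From now on $\Omega\subset\R^{n+1}$, $n\ge2$, is a 1-sided CAD.

\subsection{Dyadic grids and sawtooths}
We recall the following from \cite[Section~3]{HM}. The boundary carries a dyadic grid $\D$, that is, a nested sequence of countable partitions into Borel sets $Q$ with $\diam(Q)\lesssim\ell(Q)$, where $\ell(Q)=2^{-k}$ in the $k$-th partition. Each $Q$ has a Whitney region $U_Q\subset\Omega$, with non-empty interior, such that
\begin{equation}\label{eq:UQ}
\delta(Y)\approx\ell(Q)\quad\text{and}\quad\dist(Y,Q)\lesssim\ell(Q),\qquad\forall\,Y\in U_Q.
\end{equation}
Let $\F$ be a family of pairwise disjoint proper subcubes of $Q_0\in\D$, and let $\D_{\F,Q_0}$ consist of the subcubes of $Q_0$ that lie in no member of $\F$. By \cite[Lemma~3.61]{HM}, the sawtooth $\inter\big(\bigcup_{Q\in\D_{\F,Q_0}}U_Q\big)$ is a 1-sided CAD.

\begin{lemma}\label{lem:saw}
If $K$ is a non-empty compact subset of a cube $Q_0\in\D$, then $K=\pom\cap\pom_K$ for some bounded $1$-sided CAD $\Omega_K\subset\Omega$.
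\end{lemma}

\begin{proof}
Let $\F$ consist of the maximal subcubes of $Q_0$ that miss $K$, and let $\Omega_K$ be the corresponding sawtooth. Then $\D_{\F,Q_0}$ consists of the subcubes that meet $K$. By \eqref{eq:UQ}, $\dist(Y,K)\lesssim\delta(Y)\lesssim\ell(Q_0)$ for $Y\in\Omega_K$. Hence $\Omega_K$ is bounded and $\pom\cap\pom_K\subset K$. Conversely, if $x\in K$, the interiors of the regions $U_Q$ with $x\in Q\subset Q_0$ lie in $\Omega_K$ and accumulate at $x$. So $x\in\pom_K$.
\end{proof}

\subsection{PDE estimates}\label{sec:PDE}
The operator $L=-\div(A\nabla)$ is \emph{elliptic} if $A$ is a real measurable matrix on $\Omega$ and, for some $\Lambda\ge1$,
\[
A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2,\qquad|A\xi\cdot\zeta|\le\Lambda|\xi||\zeta|,\qquad\forall\,\xi,\zeta\in\R^{n+1},
\]
almost everywhere. Weak solutions are continuous, and the non-negative ones obey Harnack's inequality. Moser's local bound, applied to $u$ minus its average, and Poincar\'e's inequality give
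\begin{equation}\label{eq:Moser}
\osc_Bu\le C_\lambda\bigg(r_B^{1-n}\iint_{\lambda B}|\nabla u|^2\,dY\bigg)^{1/2}
\end{equation}
whenever $\lambda>1$ and $Lu=0$ in $\lambda B$; see \cite[Chapter~8]{GT}.

Write $\w^X$ for the elliptic measure of $L$ with pole $X$, and $G$ for the Green function. We fix $X_0\in\Omega$ and set $\w=\w_L:=\w^{X_0}$. We need the following standard facts.

\begin{enumerate}
\item[(P1)] $\w^X(\pom)\le1$, and $X\mapsto\int f\,d\w^X$ is a bounded solution for each bounded Borel function $f$. By Harnack's inequality, for each compact $K\subset\Omega$ there is $C_K$ such that $\w^X\le C_K\,\w$ for all $X\in K$.
\item[(P2)] There is $\gamma>0$ such that, for $x\in\pom$, $0<t<\diam(\pom)$, and $X\in\Omega$,
\[
1-\w^X(\Delta(x,t))\le C\big(|X-x|/t\big)^\gamma.
\]
\item[(P3)] $G\ge0$, and $G(X,\cdot)$ solves the transposed equation in $\Omega\setminus\{X\}$. If $h$ is bounded with compact support in $\Omega$, then $v:=\iint_\Omega G(\cdot,Y)h(Y)\,dY$ belongs to $W^{1,2}_{\loc}(\Omega)\cap C(\overline\Omega)$, solves $Lv=h$, and vanishes on $\pom$ and at infinity.
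\item[(P4)] For $x\in\pom$, $0<2t<\diam(\pom)$, and $X\in\Omega\setminus B(x,2t)$,
\[
\w^X(\Delta(x,t))\le C\,t^{n-1}G(X,X(x,t)).
\]
\end{enumerate}

For (P1), (P4), and the basic properties of $G$, see \cite[Section~2]{AHMT} and \cite[Section~2.4]{CHMT}; the estimate (P4) originates in \cite{CFMS}. Property (P2) is the boundary H\"older estimate (see \cite[Theorem~6.18]{HKM}) for the solution $1-\int\varphi\,d\w^X$, where $\varphi$ is continuous and $\mathbf 1_{\Delta(x,t/2)}\le\varphi\le\mathbf 1_{\Delta(x,t)}$. It applies because ADR implies the capacity density condition \cite[Lemma~3.27]{HLMN}. In (P3), the equation $Lv=h$ is \cite[Theorem~4.1]{HK} for smooth $h$, and follows by approximation in general. The continuity and vanishing of $v$ come from those of $G(\cdot,Y)$ and the bound $G(X,Y)\lesssim|X-Y|^{1-n}$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Clearly (c) $\Rightarrow$ (d) $\Rightarrow$ (e), under either reading of ``all (or some)''. It is therefore enough to prove
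\[
\text{(a)}\Longrightarrow\text{(b)},\qquad
\text{(b)}\Longrightarrow\text{(c) for all }r>0,\qquad
\text{(e)}\Longrightarrow\text{(a)}.
\]
Only the last implication puts a restriction on $\alpha$.

\subsection{Proof of \texorpdfstring{(a) $\Longrightarrow$ (b)}{(a) implies (b)}}
By the Radon-Nikodym theorem, $d\sigma=g\,d\w$ for a Borel function $g:\pom\to[0,\infty)$. Take $F_0:=\{g=0\}$ and, for $N\ge1$, take $C_N:=N+1$ and $F_N:=\{C_N^{-1}\le g\le C_N\}$. \qed

\subsection{Proof of \texorpdfstring{(b) $\Longrightarrow$ (c)}{(b) implies (c)}}
The estimate we need holds for every $L$, with no reference to $\sigma$.

\begin{lemma}\label{lem:L2}
If $u$ is a bounded solution, $K\subset\pom$ is compact, and $\alpha,r>0$, then $S_\alpha^ru\in L^2(K,\w)$.
\end{lemma}

\begin{proof}
We first show that, with $M:=\|u\|_{L^\infty(\Omega)}$,
\begin{equation}\label{eq:energy}
\iint_\Omega|\nabla u(Y)|^2\,G(X_0,Y)\,dY\le\frac\Lambda2\,M^2.
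\end{equation}
Put $\mu:=2A\nabla u\cdot\nabla u$. Testing $Lu=0$ against $u\phi$ shows that $L(u^2)=-\mu$ against every bounded $\phi\in W^{1,2}$ with compact support in $\Omega$. Let $h$ be bounded, with compact support in $\Omega$ and $0\le h\le\mu$, and let $v$ be its potential as in (P3). Then $L(v+u^2)=h-\mu\le0$, and $\limsup(v+u^2)\le M^2$ at $\pom$ and at infinity. By the maximum principle (test against $(v+u^2-M^2-\tau)_+$ for $\tau>0$), we get $v(X_0)\le M^2$. Letting $h\uparrow\mu$ proves \eqref{eq:energy}.

Next, given $Y\in\Omega$, choose $\hat y\in\pom$ with $|Y-\hat y|=\delta(Y)$ and put $s:=(2+\alpha)\delta(Y)$. If $Y\in\Gamma_\alpha^r(x)$, then $x\in\Delta(\hat y,s)$. Suppose that $\delta(Y)<\delta_0$, where $\delta_0>0$ is small in terms of $\alpha$, $\Omega$, and $X_0$. Then (P4) applies to $\Delta(\hat y,s)$ with $X=X_0$. Moreover, by Remark~\ref{rem:chain}, $X_0$ lies outside the dilated balls of a Harnack chain from $Y$ to $X(\hat y,s)$. Hence
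\[
\w\big(\{x:Y\in\Gamma_\alpha^r(x)\}\big)\lesssim s^{n-1}G(X_0,X(\hat y,s))\le C_\alpha\,\delta(Y)^{n-1}G(X_0,Y).
\]
Fubini's theorem and \eqref{eq:energy} now give
\[
\int_{\pom}\iint_{\Gamma_\alpha^r(x)\cap\{\delta<\delta_0\}}|\nabla u|^2\,\delta^{1-n}\,dY\,d\w(x)\le C_\alpha M^2.
\]
Finally, the sets $\Gamma_\alpha^r(x)\cap\{\delta\ge\delta_0\}$, $x\in K$, lie in a single compact subset of $\Omega$. Their contribution to $S_\alpha^ru$ is therefore bounded on $K$.
\end{proof}

Assume (b), and intersect the sets $F_N$, $N\ge1$, with the cubes of one generation of $\D$. By the inner regularity of $\sigma$, each intersection is, up to a $\sigma$-null set, a countable union of compact sets. Thus $\pom=\bigcup_{i\ge0}K_i$, where $\sigma(K_0)=0$ and each $K_i$, $i\ge1$, is a non-empty compact set contained in a cube and in some $F_N$, $N\ge1$. By Lemma~\ref{lem:saw}, $K_i=\pom\cap\pom_{K_i}$ for a bounded 1-sided CAD $\Omega_{K_i}\subset\Omega$. Since $\sigma\le C_N\,\w$ on $K_i$, Lemma~\ref{lem:L2} gives $S_\alpha^ru\in L^2(K_i,\sigma)$ for all $r>0$ and all bounded solutions $u$. This is (c). \qed

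\subsection{Proof of \texorpdfstring{(e) $\Longrightarrow$ (a)}{(e) implies (a)}}
We use the following lemma, which is proved in Section~\ref{sec:construction}.

\begin{lemma}\label{lem:key}
There is a geometric constant $\alpha_0>0$ with the following property. If $E\subset\pom$ is a non-empty compact set and $\w(E)=0$, there are bounded solutions $u_1,\dots,u_{2n+2}$ such that
\[
\max_{1\le l\le 2n+2}S_{\alpha_0}^ru_l(x)=\infty,\qquad\forall\,x\in E,\ \forall\,r>0.
\]
\end{lemma}

Assume that (e) holds with $\alpha\ge\alpha_0$, and let $\w(F)=0$. Let $E\subset F$ be compact and non-empty, and take the solutions given by Lemma~\ref{lem:key}. By (e), for $\sigma$-a.e.\ $x$ there is $r>0$ such that $S_{\alpha_0}^ru_l(x)\le S_\alpha^ru_l(x)<\infty$ for all of the finitely many $l$. No point of $E$ has this property, so $\sigma(E)=0$. Inner regularity yields $\sigma(F)=0$. \qed

\section{An oscillating solution: Proof of Lemma \ref{lem:key}}\label{sec:construction}

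We begin with two observations. The first one fixes the aperture.

\begin{lemma}\label{lem:osc}
There is a geometric constant $\alpha_0>0$ such that, if $Lu=0$ in $\Omega$ and $S_{\alpha_0}^ru(x)<\infty$ for some $r>0$, then
\[
\lim_{t\to0}\big|u(X(x,t))-u(X(x,2^{-m}t))\big|=0,\qquad\forall\,m\in\mathbb N.
\]
\end{lemma}

\begin{proof}
By telescoping, we may assume that $m=1$. Join $X(x,t)$ to $X(x,t/2)$ by a Harnack chain $B_1,\dots,B_N$. By Remark~\ref{rem:chain}, there is a geometric constant $C_1$ such that $N\le C_1$, $r_{B_k}\approx t$, and
\[
\lambda B_k\subset\{Y\in\Omega:\ \delta(Y)\ge t/C_1,\ |Y-x|<C_1t\}\subset\Gamma_{\alpha_0}^{C_1t}(x),
\qquad\alpha_0:=C_1^2.
\]
Since $\delta\approx t$ on $\lambda B_k$, summing \eqref{eq:Moser} over $k$ gives
\[
\big|u(X(x,t))-u(X(x,t/2))\big|\lesssim S_{\alpha_0}^{C_1t}u(x).
\]
The right-hand side tends to $0$ with $t$, by dominated convergence.
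\end{proof}

The second observation is that the elliptic measure with pole at $X(x,t)$ does not concentrate near $x$.

\begin{lemma}\label{lem:annulus}
There is $b\in(0,1)$ such that
\[
\w^{X(x,t)}\big(\Delta(x,t)\setminus\Delta(x,bt)\big)\ge b,\qquad\forall\,x\in\pom,\ 0<t<\diam(\pom).
\]
\end{lemma}

\begin{proof}
By ADR, there is a geometric $c\in(0,1/4)$ with $\sigma(\Delta(x,2ct))<\sigma(\Delta(x,t/2))$. Pick $z\in\Delta(x,t/2)\setminus\Delta(x,2ct)$, so that $\Delta(z,ct)\subset\Delta(x,t)\setminus\Delta(x,ct)$. By (P2), $\w^{X(z,\theta t)}(\Delta(z,ct))\ge1/2$ for a small constant $\theta>0$. Harnack's inequality along a chain from $X(z,\theta t)$ to $X(x,t)$ then gives $\w^{X(x,t)}(\Delta(z,ct))\ge c'>0$. Take $b:=\min\{c,c'\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Take $\alpha_0$ from Lemma~\ref{lem:osc} and $b$ from Lemma~\ref{lem:annulus}. Define $\Phi:\R^{n+1}\to\R^{2n+2}$ by
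\[
\Phi(y):=\frac1{\sqrt{n+1}}\,\big(\cos y_1,\sin y_1,\dots,\cos y_{n+1},\sin y_{n+1}\big).
\]
Then $|\Phi|\equiv1$ and $\Phi(y)\cdot\Phi(z)=\frac1{n+1}\sum_i\cos(y_i-z_i)$. Since $s^2/3\le1-\cos s\le s^2$ for $|s|\le1$, we have
\begin{equation}\label{eq:Phi}
\frac{|y-z|^2}{3(n+1)}\le1-\Phi(y)\cdot\Phi(z)\le|y-z|^2,\qquad\text{if }|y-z|\le1.
\end{equation}
Set $\kappa:=b^3/(6(n+1))$ and $\eps:=\kappa/10$, and note that $\eps\le b/2$. By (P2), we can fix $\eta=2^{-m}$ so small that
\begin{equation}\label{eq:eta}
\w^{X(x,\eta t)}(\Delta(x,\eps t))\ge1-\eps,\qquad\forall\,x\in\pom,\ 0<t<\diam(\pom).
\end{equation}

\smallskip
\noindent\emph{The boundary data.}
Let $E(t):=\{y\in\pom:\dist(y,E)<t\}$. As $E$ is closed, $\w(E(t))\to\w(E)=0$ when $t\to0$. Choose any $0<t_1<\diam(\pom)$. Given $t_j$, the points $X(x,t_j)$ and $X(x,\eta t_j)$, $x\in E$, lie in a compact subset of $\Omega$. So (P1) provides $0<t_{j+1}\le t_j/2$ such that
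\begin{equation}\label{eq:small}
\w^{X(x,t_j)}(E(t_{j+1}))\le\eps,\qquad\w^{X(x,\eta t_j)}(E(t_{j+1}))\le\eps,\qquad\forall\,x\in E.
\end{equation}
Define
\[
f(y):=\sum_{j\ge1}\Phi(y/t_j)\,\mathbf 1_{E(t_j)\setminus E(t_{j+1})}(y),
\qquad
U(X):=\int_{\pom}f\,d\w^X.
\]
The layers are disjoint, so $|f|\le1$, and the components $u_1,\dots,u_{2n+2}$ of $U$ are bounded solutions.

\smallskip
\noindent\emph{The oscillation.}
Fix $x\in E$ and $j\ge1$, and write
\[
t:=t_j,\qquad X:=X(x,t),\qquad X':=X(x,\eta t),\qquad a:=\Phi(x/t).
\]
Then $|a\cdot f|\le1$ on $\pom$. Since $\Delta(x,t)\subset E(t)$, we have $f(y)=\Phi(y/t)$ on $\Delta(x,t)\setminus E(t_{j+1})$. Consider the following two subsets of that set:
\[
R:=\Delta(x,t)\setminus\big(\Delta(x,bt)\cup E(t_{j+1})\big),
\qquad
R':=\Delta(x,\eps t)\setminus E(t_{j+1}).
\]
On $R$ we have $a\cdot f\le1-b^2/(3(n+1))$ by \eqref{eq:Phi}. Also $\w^X(R)\ge b-\eps\ge b/2$, by Lemma~\ref{lem:annulus} and \eqref{eq:small}. Hence
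\[
a\cdot U(X)\le\w^X(\pom)-\frac{b^2}{3(n+1)}\,\w^X(R)\le1-\kappa.
\]
On $R'$ we have $a\cdot f\ge1-\eps$ by \eqref{eq:Phi}. Also $\w^{X'}(R')\ge1-2\eps$, by \eqref{eq:eta} and \eqref{eq:small}, so that $\w^{X'}(\pom\setminus R')\le2\eps$. Hence
\[
a\cdot U(X')\ge(1-\eps)(1-2\eps)-2\eps\ge1-5\eps=1-\frac\kappa2.
\]
As $|a|=1$, we conclude that
\begin{equation}\label{eq:gap}
\big|U(X(x,t_j))-U(X(x,\eta t_j))\big|\ge\frac\kappa2,\qquad\forall\,x\in E,\ \forall\,j\ge1.
\end{equation}

If, for some $x\in E$ and $r>0$, all the numbers $S_{\alpha_0}^ru_l(x)$ were finite, then by Lemma~\ref{lem:osc} the left-hand side of \eqref{eq:gap} would tend to $0$ as $j\to\infty$. This contradiction proves Lemma~\ref{lem:key}, and with it Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The parameter $\eta$ depends on the ellipticity of $L$, but it only determines the number of terms in the telescoping sum of Lemma~\ref{lem:osc}. This is why $\alpha_0$ is geometric, as the theorem asserts. In \cite[Section~3.3]{CMO} the analogous parameter enters the choice of the aperture.
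\end{remark}

\begin{remark}
The construction in \cite[Appendix~A]{CMO} handles an arbitrary Borel null set with a single solution of the form $\w^X(S)$. Lemma~\ref{lem:key} asks for less, namely finitely many solutions for a compact set, and this is all that the theorem requires. It still suffices to test (e) on solutions of the form $\w^X(S)$, as in \cite{CDMT}. Indeed, if $f$ is replaced by a Borel function with finitely many values that is uniformly within $\kappa/8$ of $f$, then \eqref{eq:gap} persists with $\kappa/4$ in place of $\kappa/2$.
\end{remark}

\end{document}
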